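\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\AAA}{\mathfrak A}
\newcommand{\BBB}{\mathcal B}
\newcommand{\HHH}{\mathcal H}
\newcommand{\PPP}{\mathscr P}
\newcommand{\Pfin}{\mathscr P_{\mathrm{fin}}}

\begin{document}

\title[A short proof of the Wigner-type theorem]{A short proof of the Wigner-type theorem in semifinite factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wigner's theorem describes the symmetries of the pure states of a quantum system. Qian, Wang, Wu and Yuan extended it to the Grassmann space of projections of trace $c\neq\tau(I)/2$ in a semifinite factor: any self-map of this space that preserves the transition probability, surjective or not, is the restriction of the sum of a *-homomorphism and a *-anti-homomorphism. We give a short proof of their theorem. The map extends to a linear isometry of $L^2$, and using orthogonality twice shows that this isometry sends projections to projections. No analysis of commuting pairs is needed, and neither is any theorem of Gleason or Chow type.
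\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Result}

The pure states of a quantum system correspond to the rank-one projections on a complex Hilbert space $\HHH$, and $\operatorname{Tr}(PQ)$ is the transition probability between two of them. By Wigner's theorem \cite{W}, a bijection of the pure states that keeps this number fixed is conjugation by a unitary or an anti-unitary. Moln\'ar \cite{M2} passed to projections of higher rank, assuming that all principal angles are preserved, and Geh\'er showed that the transition probability alone is enough.

\begin{theorem*}[Geh\'er \cite{G}]
Let $1\le n<\dim\HHH$ and $2n\neq\dim\HHH$. If a self-map $\varphi$ of the set of rank-$n$ projections satisfies $\operatorname{Tr}(\varphi(P)\varphi(Q))=\operatorname{Tr}(PQ)$ for all $P,Q$, then $\varphi(P)=UPU^*$ for a linear or conjugate-linear isometry $U$ of $\HHH$.
\end{theorem*}

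Throughout the paper, $\AAA$ is a semifinite factor with a faithful normal semifinite trace $\tau$. We write $\PPP$ for its set of projections and put
\[
 \PPP_c=\{P\in\PPP:\tau(P)=c\},\qquad \Pfin=\{P\in\PPP:\tau(P)<\infty\}.
\]
In a type II factor, a single map preserving $\tau(PQ)$ can have both a multiplicative and an anti-multiplicative part \cite[Example 1.1]{QWWY}. The result that we reprove says that nothing else can happen.

\begin{theorem}[Qian, Wang, Wu and Yuan \cite{QWWY}]\label{main}
Let $0<c<\tau(I)$ and $c\neq\tau(I)/2$. Suppose that $\varphi:\PPP_c\to\PPP_c$ preserves the transition probability, that is,
\begin{equation}\label{tp}
 \tau(\varphi(P)\varphi(Q))=\tau(PQ),\qquad P,Q\in\PPP_c.
\end{equation}
Then $\varphi$ is the restriction of $\sigma_1+\sigma_2$, where $E_1,E_2\in\PPP$ are mutually orthogonal, $\sigma_1:\AAA\to E_1\AAA E_1$ is a *-homomorphism, $\sigma_2:\AAA\to E_2\AAA E_2$ is a *-anti-homomorphism, and:
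\begin{enumerate}
\item[(a)] $\sigma_1$ and $\sigma_2$ are $\sigma$-weakly continuous, and $\tau\circ(\sigma_1+\sigma_2)=\tau$;
\item[(b)] $\sigma_i(I)=E_i$ for $i=1,2$, and $E_1+E_2=I$ when $\AAA$ is finite;
\item[(c)] one of $\sigma_1,\sigma_2$ vanishes when $\AAA$ is of type I.
\end{enumerate}
\end{theorem}

The proof in \cite{QWWY} uses one induction to show that $\varphi$ preserves commutativity, and another to show that it preserves the relation $Q\le P_1\vee P_2$ for commuting $P_1,P_2$. It then analyses configurations of commuting projections in order to define a map on $\PPP_{c/m}$, iterates this construction in type II, and obtains linearity from the Mackey--Gleason theorem of Bunce and Wright \cite{BW}. For $\BBB(\HHH)$, Geh\'er's proof passes through dimension $2n$ and Chow's theorem on adjacency. The recent extensions of his result in \cite{P,PR} also go through dimension $2n$. The study of semifinite factors is continued in \cite{GWY,QSSWY}. We have not been able to consult these two papers, and our comparison is with the arXiv version of \cite{QWWY}, which contains the only proof of the full theorem known to us.

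Our argument rests on one observation. Let $2c<\tau(I)$, and extend $\varphi$ to a linear isometry $V$ of $L^2(\AAA,\tau)$. Then, for projections $E\le P$ with $P\in\PPP_c$,
\begin{equation}\label{formula}
 V(E)=(I-G)\varphi(P),\qquad\text{where }\ G=\bigvee\{\varphi(Q):Q\in\PPP_c,\ Q\perp E\}.
\end{equation}
So $V(E)$ is a self-adjoint product of two projections, and is therefore a projection. This replaces both inductions and the descent to smaller traces. Since $V$ is linear from the start, the Mackey--Gleason theorem and its exceptional case I$_2$ disappear as well.

The other ingredients are known. Extending $\varphi$ linearly is Moln\'ar's idea for $\BBB(\HHH)$; see \cite{M2} and \cite[Lemma 1]{G}. The identity used in Lemma \ref{span} is from \cite[Lemma 2.1.5]{M3} and \cite[Lemma 3.7]{QWWY}. The passage from a projection preserving linear map to $\sigma_1+\sigma_2$, and the reduction to $2c<\tau(I)$ by complements, are standard and are also used in \cite{QWWY}. Apart from textbook facts on factors and traces \cite{Tak}, we quote only the classical decomposition of a Jordan *-homomorphism.

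Section \ref{iso} describes the isometries of $L^2$ that preserve projections. Section \ref{aux} constructs $V$ and proves \eqref{formula}. The two are combined in Section \ref{proof}.

\section{The isometries of $L^2$ preserving projections}\label{iso}

Let $L^p=L^p(\AAA,\tau)$, $p=1,2$, be the usual spaces of operators affiliated with $\AAA$ \cite[Section IX.2]{Tak}. Then $L^2$ is a Hilbert space with inner product $\tau(Y^*X)$, and the span of $\Pfin$ is dense in it. The map $X\mapsto X^*$ is an anti-unitary of $L^2$, and left multiplication is a normal representation of $\AAA$ on $L^2$. The space $L^1\cap L^2$ is dense in $L^1$, and $\AAA$ is the dual of $L^1$ under the pairing $\tau(AY)$.

In this section $V:L^2\to L^2$ is any linear isometry with $V(\Pfin)\subseteq\Pfin$. The arguments are routine, and we include them to keep the proof complete.

\begin{lemma}\label{normal}
There is a bounded, $\sigma$-weakly continuous linear map $\Phi:\AAA\to\AAA$ that agrees with $V$ on $\Pfin$.
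\end{lemma}

\begin{proof}
By density of the span of $\Pfin$, the map $V$ commutes with $X\mapsto X^*$. Hence so does its Hilbert space adjoint $W$, and $\tau(XW(Y))=\tau(V(X)Y)$ for $X,Y\in L^2$. Let $Y\in L^1\cap L^2$ be self-adjoint and put $Z=W(Y)$. Then
\[
 |\tau(EZ)|=|\tau(V(E)Y)|\le\|Y\|_1,\qquad E\in\Pfin.
\]
As $Z=Z^*\in L^2$, its spectral projections for $(\varepsilon,\infty)$ and $(-\infty,-\varepsilon)$ lie in $\Pfin$. Taking these for $E$ and letting $\varepsilon\downarrow0$ gives $\|Z\|_1\le2\|Y\|_1$. Splitting into real and imaginary parts, we see that $W|_{L^1\cap L^2}$ extends to a bounded operator on $L^1$. Let $\Phi:\AAA\to\AAA$ be its dual. For $E\in\Pfin$ and all $Y\in L^1\cap L^2$ we have $\tau(\Phi(E)Y)=\tau(EW(Y))=\tau(V(E)Y)$, so $\Phi(E)=V(E)$.
\end{proof}

A linear map $\Phi$ is a \emph{Jordan *-homomorphism} if $\Phi(H)^*=\Phi(H)$ and $\Phi(H^2)=\Phi(H)^2$ for every self-adjoint $H$. Such a map is positive.

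\begin{lemma}\label{jordan}
The map $\Phi$ of Lemma \ref{normal} is a Jordan *-homomorphism, and $\tau\circ\Phi=\tau$.
\end{lemma}

\begin{proof}
Recall that two projections are orthogonal if their sum is a projection. Write $E\in\PPP$ as an orthogonal sum of projections $E_\alpha\in\Pfin$. The projections $\Phi(E_\alpha)$ are then mutually orthogonal, so $\Phi(E)=\sum_\alpha\Phi(E_\alpha)$ is a projection, of trace $\sum_\alpha\|V(E_\alpha)\|_2^2=\tau(E)$. Thus $\Phi$ preserves all projections, and hence also their orthogonality.

The two Jordan identities follow when $H$ is a real linear combination of mutually orthogonal projections, and then for all self-adjoint $H$ by norm approximation. Finally, each $A\ge0$ is the norm limit of an increasing sequence $H_n$ of such combinations with nonnegative coefficients. Since $\tau$ is normal, $\tau(\Phi(A))=\lim\tau(\Phi(H_n))=\lim\tau(H_n)=\tau(A)$.
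\end{proof}

The following classical result builds on work of Jacobson--Rickart and of Kadison.

\begin{theorem*}[St\o rmer {\cite[Lemma 3.2 and Theorem 3.3]{St}}]
Let $\Phi$ be a Jordan *-homomorphism from a von Neumann algebra into $\BBB(\HHH)$. Let $\BBB$ be the weak operator closure of the algebra generated by its range; the identity of $\BBB$ is $\Phi(I)$. Then $\Phi(I)=E_1+E_2$ for two orthogonal central projections of $\BBB$ such that $A\mapsto\Phi(A)E_1$ is a *-homomorphism and $A\mapsto\Phi(A)E_2$ is a *-anti-homomorphism.
\end{theorem*}

\begin{theorem}\label{structure}
On $\Pfin$ we have $V=\sigma_1+\sigma_2$, with $E_1,E_2,\sigma_1,\sigma_2$ as described in Theorem \ref{main}, including \textup{(a)--(c)}.
\end{theorem}

\begin{proof}
Apply St\o rmer's theorem to $\Phi$ and put $\sigma_i(A)=\Phi(A)E_i$. Here $E_i\in\BBB\subseteq\AAA$, the range of $\sigma_i$ lies in $E_i\AAA E_i$, and $\sigma_i(I)=E_i$. Since $\sigma_1+\sigma_2=\Phi$, the two lemmas give (a). If $\AAA$ is finite, then $\tau(E_1+E_2)=\tau(I)<\infty$, which gives (b).

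If $Q$ is a minimal projection, then so is $\sigma_1(Q)+\sigma_2(Q)$, because it has the same trace. Hence $\sigma_i(Q)=0$ for some $i$. The kernel of this $\sigma_i$ is a nonzero $\sigma$-weakly closed ideal of a factor, so it is all of $\AAA$. This is (c).
\end{proof}

\section{Auxiliary results for maps on $\PPP_c$}\label{aux}

Let $0<c<\tau(I)$ with $\PPP_c\neq\emptyset$, and let $\varphi:\PPP_c\to\PPP_c$ satisfy \eqref{tp}. Since $\tau(PQ)=\|PQ\|_2^2$, the map $\varphi$ preserves orthogonality. For $F\in\PPP$, let $\mathcal S(F)$ be the linear span of $\{P\in\PPP_c:P\le F\}$.

\begin{lemma}\label{span}
If $\tau(F)>c$, then every projection $E\le F$ is the sum of an orthogonal family of projections in $\mathcal S(F)$. In particular, if $\tau(E)<\infty$, then $E$ lies in the $L^2$-closure of $\mathcal S(F)$.
\end{lemma}

\begin{proof}
By a maximality argument, it suffices to find a nonzero projection of $\mathcal S(F)$ under each nonzero $E\le F$. Choose a projection $Q_0\le E$ and an integer $m\ge1$ with
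\[
 \tau(Q_0)=c/m,\qquad c+c/m\le\tau(F).
\]
In type II this is possible for all large $m$. In type I take $Q_0$ minimal, so that every finite trace of a projection is an integer multiple of $\tau(Q_0)$. Since $\tau(F-Q_0)\ge c$, there are mutually orthogonal $Q_1,\dots,Q_m\in\PPP_{c/m}$ under $F-Q_0$. The projections $P_i=\sum_{j=0}^mQ_j-Q_i$ belong to $\PPP_c$ and lie under $F$, and
\[
 Q_0=\tfrac1m\bigl(P_1+\dots+P_m-(m-1)P_0\bigr)\in\mathcal S(F).\qedhere
\]
\end{proof}

\begin{lemma}\label{linear}
The map $\varphi$ extends to a linear isometry $V:L^2\to L^2$ with $V(X^*)=V(X)^*$. Moreover, let $F,G\in\PPP$ be such that $\tau(F)>c$ and $\varphi(Q)\le G$ for all $Q\in\PPP_c$ under $F$. Then
\begin{equation}\label{support}
 GV(E)=V(E)\qquad\text{for all }E\in\Pfin\text{ under }F.
\end{equation}
\end{lemma}

\begin{proof}
For $P_1,\dots,P_n\in\PPP_c$ and scalars $\lambda_i$, condition \eqref{tp} gives
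\[
 \Bigl\|\sum_i\lambda_i\varphi(P_i)\Bigr\|_2^2
 =\sum_{i,j}\overline{\lambda_i}\lambda_j\,\tau(P_iP_j)
 =\Bigl\|\sum_i\lambda_iP_i\Bigr\|_2^2 .
\]
So $\sum\lambda_iP_i\mapsto\sum\lambda_i\varphi(P_i)$ is a well-defined, adjoint preserving isometry on $\mathcal S(I)$. By Lemma \ref{span} this space is dense in $L^2$, and we let $V$ be the continuous extension. The equation $GV(X)=V(X)$ holds on $\mathcal S(F)$, hence on its closure, and Lemma \ref{span} yields \eqref{support}.
\end{proof}

We now come to the main step.

\begin{theorem}\label{key}
If $2c<\tau(I)$, then $V(\Pfin)\subseteq\Pfin$.
\end{theorem}

\begin{proof}
Let $E$ be a projection with $\tau(E)\le c$, and put
\[
 G=\bigvee\{\varphi(Q):Q\in\PPP_c,\ Q\perp E\}.
\]
Fix $Q\in\PPP_c$ with $Q\perp E$. We have $\tau(I-Q)>c$, and $\varphi$ preserves orthogonality. Hence \eqref{support} applies to the pair $(I-Q,\,I-\varphi(Q))$ and gives $\varphi(Q)V(E)=0$. Taking the join over all such $Q$, we get
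\begin{equation}\label{first}
 GV(E)=0.
\end{equation}
We also have $\tau(I-E)>c$. By the definition of $G$, \eqref{support} applies to the pair $(I-E,\,G)$ and gives
\begin{equation}\label{second}
 GV(E')=V(E')\qquad\text{for all }E'\in\Pfin\text{ with }E'\perp E.
\end{equation}
Choose $P\in\PPP_c$ with $E\le P$. By \eqref{first} and \eqref{second},
\[
 (I-G)\varphi(P)=(I-G)\bigl(V(E)+V(P-E)\bigr)=V(E).
\]
Since $V(E)$ is self-adjoint, the projections $I-G$ and $\varphi(P)$ commute, and $V(E)$ is a projection.

If $E'\perp E$ is another projection of trace at most $c$, then $V(E')$ is a projection too, and \eqref{first} and \eqref{second} say that $V(E)\le I-G$ and $V(E')\le G$. So $V(E)\perp V(E')$. Every member of $\Pfin$ is a finite orthogonal sum of projections of trace at most $c$. Its image is therefore a projection, which has finite trace because it lies in $L^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

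\begin{proof}[Proof of Theorem \ref{main}]
If $\PPP_c=\emptyset$, take $\sigma_1=\mathrm{id}$ and $\sigma_2=0$. Assume that $\PPP_c\neq\emptyset$.

If $2c<\tau(I)$, the isometry $V$ of Lemma \ref{linear} maps $\Pfin$ into itself by Theorem \ref{key}, and Theorem \ref{structure} gives the result.

If $2c>\tau(I)$, then $\AAA$ is finite and $d=\tau(I)-c$ satisfies $0<2d<\tau(I)$. Define $\psi:\PPP_d\to\PPP_d$ by $\psi(P)=I-\varphi(I-P)$. For $P,Q\in\PPP_d$,
\[
 \tau(\psi(P)\psi(Q))=\tau(I)-2c+\tau\bigl((I-P)(I-Q)\bigr)=\tau(PQ).
\]
By the first case, $\psi$ is the restriction of a map $\Phi=\sigma_1+\sigma_2$ of the required kind, and $\Phi(I)=I$ by (b). Hence $\varphi(P)=I-\Phi(I-P)=\Phi(P)$ for all $P\in\PPP_c$.
\end{proof}

The surjective case, also due to \cite{QWWY}, follows at once.

\begin{corollary}
If the map $\varphi$ in Theorem \ref{main} is surjective, then it is the restriction of a *-automorphism or of a *-anti-automorphism of $\AAA$.
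\end{corollary}

\begin{proof}
We may assume that $\PPP_c\neq\emptyset$. By Lemma \ref{span} with $F=I$, the range of $\Phi=\sigma_1+\sigma_2$ is $\sigma$-weakly dense in $\AAA$. The projections $E_1,E_2$ commute with this range, so one of them is $I$ and the other is $0$. Thus $\Phi$ is a unital normal *-homomorphism or *-anti-homomorphism of a factor. Such a map is injective and has $\sigma$-weakly closed range, so $\Phi$ is bijective.
\end{proof}

\begin{remark}
The strict inequality in Theorem \ref{key} is needed. If $2c=\tau(I)$, then $\varphi(P)=I-P$ satisfies \eqref{tp}, but $V(E)=c^{-1}\tau(E)I-E$ is not a projection when $0<\tau(E)<c$.
\end{remark}

\begin{remark}
Lemmas \ref{normal}, \ref{jordan}, \ref{linear} and Theorem \ref{key} use nothing about the target algebra except its trace. Let $2c<\tau(I)$ and $\PPP_c\ne\emptyset$, and let $\mathcal M$ be any von Neumann algebra with a faithful normal semifinite trace $\rho$. The same proofs show that a map $\varphi$ from $\PPP_c$ to the projections of trace $c$ in $\mathcal M$ with $\rho(\varphi(P)\varphi(Q))=\tau(PQ)$ extends to a normal Jordan *-homomorphism $\Phi:\AAA\to\mathcal M$ with $\rho\circ\Phi=\tau$.
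\end{remark}

\end{document}
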